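\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\renewcommand{\P}{{\bf P}}
\newcommand{\sO}{\mathcal O}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Symplectic automorphisms of Fano varieties of cubic fourfolds]{A short proof of the classification of polarized symplectic automorphisms of Fano varieties of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

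\begin{abstract}
We derive Fu's list of symplectic automorphisms of prime power order of smooth cubic fourfolds from one inequality between eigenvalue multiplicities. We also determine the fixed locus on the Fano variety of lines for every smooth member of each family.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The aim of this note is to give a short proof of Fu's classification \cite{Fu} of the polarized symplectic automorphisms of \emph{primary} (that is, prime power) order of Fano varieties of lines of cubic fourfolds, together with their fixed loci.

By Beauville and Donagi \cite{BD}, these varieties are irreducible holomorphic symplectic fourfolds, so the question is an analogue of the one treated by Nikulin \cite{Nik} for K3 surfaces. Automorphisms of prime order of cubics were classified in \cite{GL}, the symplectic involution was studied in \cite{Cam}, and the example of order $11$ appears in \cite{Mon}. Fu's list is an input to the later classifications of symplectic groups and their invariant cubics \cite{LZ,Koi}. Diagonal actions in general are studied in \cite{May,Zhe,PZ}.

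The result is the table below. Some comments on how to read it:
\begin{itemize}
\item The symbol $[x_k,\dots,x_l]_d$ stands for all monomials of degree $d$ in the variables shown, and juxtaposition stands for all products.
\item The labels, coordinates and monomials are those of \cite{Fu}, but the matrices are scaled so as to fix the equation. To recover Fu's matrices, divide by the first entry and put $\zeta=\xi^{-3}$ in I--III, $\zeta=\xi^{-1}$ in IV-(5), and $\zeta=\xi$ otherwise. Where Fu restricts the choice of the root of unity, the other choices only permute the coordinates.
\item Our row V-(2) is Fu's V-(2)(a). The substitution $x_0\leftrightarrow x_2$, $x_1\leftrightarrow x_3$, $x_4\leftrightarrow x_5$ turns it into his V-(2)(b), so we list it once.
\item \emph{One entry of Fu's table is corrected.} In V-(2) there are $16$ fixed points, not $15$: the line $x_0=x_1=x_4=x_5=0$ is left out of his count. That a line is missing was already noticed by Piroddi \cite[\S1.4]{Pir}.
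\item The last column is given in \cite{Fu} for a generic member. Here it is proved for every smooth member.
\end{itemize}

\begin{thm}[Classification]\label{thm:main}
Let $X=(T=0)\subset\P^5$ be a smooth cubic fourfold. Let $f$ be an automorphism of $X$ of primary order $n$ which induces a symplectic automorphism $\hat f$ of the Fano variety of lines $F(X)$. Then, for some choice of coordinates, some primitive $n$-th root of unity $\xi$ and some row of the table, we have
\[
f=\diag(\xi^{e_0},\dots,\xi^{e_5})\quad\text{in }\PGL_6,
\]
and $T$ is a linear combination of the monomials of that row.

Conversely, the general member of each family is smooth. For every smooth member, this $f$ is an automorphism of order $n$, and $\hat f$ is symplectic with the fixed locus indicated.

\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|>{\raggedright\arraybackslash}p{6.3cm}|>{\raggedright\arraybackslash}p{2.6cm}|}
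\hline
Family & $n$ & $(e_0,\dots,e_5)$ & basis & fixed locus\\
\hline
0 & 1 & $(0,0,0,0,0,0)$ & $[x_0,\dots,x_5]_3$ & $F(X)$\\
\hline
I & 11 & $(1,9,4,3,5,0)$ & $x_0^2x_1$, $x_1^2x_2$, $x_2^2x_3$, $x_3^2x_4$, $x_4^2x_0$, $x_5^3$ & 5 points\\
\hline
II & 7 & $(1,5,4,6,2,3)$ & $x_0^2x_1$, $x_1^2x_2$, $x_2^2x_3$, $x_3^2x_4$, $x_4^2x_5$, $x_5^2x_0$, $x_0x_2x_4$, $x_1x_3x_5$ & 9 points\\
\hline
III & 5 & $(1,3,4,2,0,0)$ & $x_0^2x_1$, $x_1^2x_2$, $x_2^2x_3$, $x_3^2x_0$, $[x_4,x_5]_3$, $x_0x_2[x_4,x_5]_1$, $x_1x_3[x_4,x_5]_1$ & 14 points\\
\hline
IV-(1) & 3 & $(0,0,0,0,1,2)$ & $[x_0,\dots,x_3]_3$, $x_4^3$, $x_5^3$, $[x_0,\dots,x_3]_1x_4x_5$ & 27 points\\
\hline
IV-(2) & 3 & $(0,0,0,1,1,1)$ & $[x_0,x_1,x_2]_3$, $[x_3,x_4,x_5]_3$ & an abelian surface\\
\hline
IV-(3) & 3 & $(0,0,1,1,2,2)$ & $[x_0,x_1]_3$, $[x_2,x_3]_3$, $[x_4,x_5]_3$, $[x_0,x_1]_1[x_2,x_3]_1[x_4,x_5]_1$ & 27 points\\
\hline
IV-(4) & 9 & $(1,7,4,2,5,8)$ & $x_0^2x_1$, $x_1^2x_2$, $x_2^2x_0$, $x_3^2x_4$, $x_4^2x_5$, $x_5^2x_3$ & 9 points\\
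\hline
IV-(5) & 9 & $(1,7,4,0,0,6)$ & $x_0^2x_1$, $x_1^2x_2$, $x_2^2x_0$, $[x_3,x_4]_3$, $x_5^3$ & 9 points\\
\hline
V-(1) & 2 & $(0,0,0,0,1,1)$ & $[x_0,\dots,x_3]_3$, $[x_0,\dots,x_3]_1[x_4,x_5]_2$ & 28 points and a K3 surface\\
\hline
V-(2) & 4 & $(0,0,2,2,1,3)$ & $[x_0,x_1]_3$, $[x_0,x_1]_1[x_2,x_3]_2$, $[x_2,x_3]_1x_4^2$, $[x_2,x_3]_1x_5^2$, $[x_0,x_1]_1x_4x_5$ & 16 points\\
\hline
V-(3) & 8 & $(0,4,2,6,1,3)$ & $x_0^3$, $x_0x_1^2$, $x_1x_2^2$, $x_1x_3^2$, $x_3x_4^2$, $x_2x_5^2$, $x_0x_2x_3$, $x_1x_4x_5$ & 6 points\\
\hline
\end{tabular}
\end{center}
\end{thm}

Fu's proof starts from the fact that smoothness requires a monomial $x_k^2x_l$ for each $k$. It enumerates the solutions of the resulting congruences, using a binary tree on the residues modulo $32$ when $n$ is even. It then writes out the linear system of each candidate and discards those with no smooth member. We use instead the inequality $m(\lambda)\le m(\lambda^{-2})$ between the multiplicities of the eigenvalues of a suitable lift $g\in\SL_6$ of $f$. For odd order it says that $g$ is conjugate to $g^{-2}$. For even order we apply it to the powers of $g$ as well, and each of the orders $4$, $8$, $16$ is settled in a few lines from the preceding one. Every candidate that survives is in the table, so no singular family has to be examined.

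Several ingredients are known. The residue computation, the cycles of eigenvalues and the description of fixed lines as joins of fixed points are in \cite{Fu}, and normal forms in $\SL_6$ are used in \cite{LZ}. The inequality is a special case of a smoothness criterion of Oguiso and Yu \cite[Lemma 3.2]{OY}. For groups of odd order, Zheng \cite[\S4]{Zhe} deduced from it the decomposition into cycles and the existence of an invariant cubic $\sum x_k^2x_{\sigma(k)}$; see also \cite[\S3]{XZ} for lifts and normal forms when the prime divides the degree. Excluding an element through its powers is familiar from lattice theory \cite[\S4]{HM}. What we add is the short induction for even order, which replaces the graph enumerations of \cite{Fu,PZ}, and one description of the fixed locus valid in all families. None of the results of these papers is assumed.

In \S\ref{sect:fano} we recall the classical facts that we use, and in \S\ref{sect:symp} we choose the lift $g$. The families are found in \S\ref{sect:class} and their fixed loci in \S\ref{sect:fixed}. The ground field is $\C$. We write $i=\sqrt{-1}$, $\omega=e^{2\pi i/3}$ and $\mu_3=\{1,\omega,\omega^2\}$.

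\section{Fano varieties of lines}\label{sect:fano}

Let $V$ be a vector space of dimension $6$, and let $X\subset\P(V)$ be a smooth cubic with equation $T\in\Sym^3V^\vee$. By Euler's formula, smoothness means that the linear form $\dd T_v$ is non-zero for all $v\ne0$. Let $S$ be the tautological subbundle on $\Gr(2,V)$. Then $T$ defines a section $s_T$ of $\Sym^3S^\vee$, whose zero scheme is $F(X)$.

\begin{thm}\label{thm:facts}
With this notation, the following hold.
\begin{itemize}
\item[$(i)$] Every automorphism of $X$ is induced by an element of $\GL(V)$ \cite{MM}.
\item[$(ii)$] The scheme $F(X)$ is smooth of the expected dimension $4$. Equivalently, $s_T$ is transverse to the zero section \cite{AK}.
\item[$(iii)$] The variety $F(X)$ is irreducible holomorphic symplectic, and the incidence correspondence induces an isomorphism $H^{3,1}(X)\simeq H^{2,0}(F(X))$ \cite{BD}.
\item[$(iv)$] The space $H^{3,1}(X)$ is spanned by $\Res(\Omega/T^2)$, where $\Omega$ is the contraction of $\dd x_0\wedge\dots\wedge\dd x_5$ with the Euler vector field \cite{Gri}.
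\end{itemize}
\end{thm}

The automorphisms of $F(X)$ preserving the Pl\"ucker polarization are exactly those induced by automorphisms of $X$ \cite[Proposition 4]{Cha}. This explains the title, but is not needed for Theorem \ref{thm:main}.

\section{The symplectic condition}\label{sect:symp}

\begin{lemma}\label{lemma:symp}
Let $p$ be a prime and $f$ an automorphism of $X$ whose order $n$ is a power of $p$. Then $f$ has a lift $g\in\GL(V)$ of $p$-power order with $T\circ g=T$. The automorphism $\hat f$ is symplectic if and only if $\det g=1$.
\end{lemma}

\begin{proof}
Scale any lift so that $T\circ g=T$. Then $g^n$ is a scalar fixing $T$, so it lies in $\mu_3$. If $p=3$, the order of $g$ is thus a power of $3$. If $p\neq3$, multiplying $g$ by a suitable element of $\mu_3$ makes $g^n=1$. Finally $g^*(\Omega/T^2)=\det(g)\,\Omega/T^2$, and the incidence correspondence is equivariant. Hence $\hat f$ acts on $H^{2,0}(F(X))$ by $\det g$.
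\end{proof}

Call a matrix $g\in\SL(V)$ of primary order \emph{admissible} if it fixes the equation of some smooth cubic. We have to list the admissible matrices, up to conjugacy and multiplication by $\mu_3$. Note that \emph{all powers of an admissible matrix are admissible}.

\section{Classification}\label{sect:class}

Let $g$ be admissible, of order a power of $p$, and let $T$ be the equation of a smooth cubic with $T\circ g=T$. For $\lambda\in\C^*$, put $V_\lambda=\ker(g-\lambda)$ and $m(\lambda)=\dim V_\lambda$. Differentiating $T\circ g=T$ gives $\dd T_{gv}(gw)=\dd T_v(w)$. Since $\dd T_v(w)$ is quadratic in $v$ and linear in $w$, it follows that
\begin{equation}\label{eq:grad}
\dd T_v(w)=0\qquad\text{for }v\in V_\lambda,\ w\in V_\nu,\ \nu\ne\lambda^{-2}.
\end{equation}

\begin{lemma}\label{lemma:key}
For all $\lambda$ we have $m(\lambda)\le m(\lambda^{-2})$.
\end{lemma}

\begin{proof}
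Let $w$ run through a basis of $V_{\lambda^{-2}}$, and consider the $m(\lambda^{-2})$ quadratic forms $v\mapsto\dd T_v(w)$ on $V_\lambda$. At a common zero $v$ we have $\dd T_v=0$ by \eqref{eq:grad}, so $v=0$. Homogeneous equations with no non-trivial common zero are at least as numerous as their variables.
\end{proof}

\noindent\textbf{Case 1: $p$ is odd.}
The map $\lambda\mapsto\lambda^{-2}$ permutes the roots of unity of $p$-power order, with finite cycles. By Lemma \ref{lemma:key}, $m$ is constant on each cycle. So the list of the six eigenvalues of $g$ is a union of cycles, repetitions allowed. On a cycle of length $l\le6$, the order of $\lambda$ divides $(-2)^l-1$, which is one of $-3,3,-9,15,-33,63$. This order is a prime power, so the possibilities are:
\[
\begin{array}{l|ccccc}
\text{order of }\lambda & 1\text{ or }3 & 9 & 5 & 11 & 7\\
\hline
\text{length of its cycle} & 1 & 3 & 4 & 5 & 6
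\end{array}
\]

If $p\ge5$ and $g\ne1$, there is room for just one cycle $\xi,\xi^{-2},\xi^4,\dots$ of length greater than $1$, and all other eigenvalues equal $1$. This gives Families I, II and III.

If $p=3$, the cycles of length $3$ are the two cosets $\xi\mu_3$ and $\xi^2\mu_3$, where $\xi$ has order $9$. The products of their elements are $\xi^3$ and $\xi^6$. We now use $\det g=1$.
\begin{itemize}
\item If two such cycles occur, they must be different. This is IV-(4).
\item If only one occurs, say $\xi\mu_3$, the other three eigenvalues lie in $\mu_3$ and have product $\xi^6\ne1$. So they are neither all equal nor all distinct. After multiplying $g$ by an element of $\mu_3$ they are $1,1,\xi^6$. This is IV-(5).
\item If none occurs, then $m(1),m(\omega),m(\omega^2)$ have sum $6$ and are congruent modulo $3$. Multiplying $g$ by an element of $\mu_3$ permutes them cyclically, and brings them to $(6,0,0)$, $(4,1,1)$, $(3,3,0)$ or $(2,2,2)$. These are Families 0, IV-(1), IV-(2) and IV-(3).
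\end{itemize}

\noindent\textbf{Case 2: $p=2$.}
We go up through the orders of $g$, using that $g^2$ is admissible.
\begin{itemize}
\item \emph{Order $2$.} The number $m(-1)$ is positive, even, and at most $m(1)=6-m(-1)$. So it equals $2$. This is V-(1).
\item \emph{Order $4$.} The previous step applied to $g^2$ gives $m(i)+m(-i)=2$ and $m(1)+m(-1)=4$. Also $m(\pm i)\le m(-1)\le m(1)$, so $m(-1)$ is $1$ or $2$. If $i$ or $-i$ were a double eigenvalue, we would get $m(-1)=2$ and $\det g=-1$. Hence both are simple, and $\det g=1$ forces $m(-1)=2$. This is V-(2).
\item \emph{Order $8$.} The previous step applied to $g^2$ shows that $g$ has eigenvalues $\xi,\eta$ with $\xi^2=i$ and $\eta^2=-i$. By Lemma \ref{lemma:key}, $-i,i,-1,1$ are eigenvalues too, and this accounts for all six. From $1=\det g=-\xi\eta$ we get $\eta=\xi^3$. This is V-(3).
\item \emph{Order $16$.} Repeated use of Lemma \ref{lemma:key} shows that $-1$ and $1$ are eigenvalues of $g$. Then $g^2$ has order $8$ and a repeated eigenvalue, contrary to the previous step. So the order $16$ is impossible, and with it all higher orders.
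\end{itemize}

Thus $g$ is one of the matrices $\diag(\xi^{e_0},\dots,\xi^{e_5})$ of the table. Each of these has determinant $1$, and order $n$ in $\PGL_6$.

\medskip
\noindent\textbf{The bases.}
A cubic monomial is invariant when the residues $e_k$ of its three factors add up to $0$ modulo $n$. The triples with a repetition are $(e,e,-2e)$, one for each residue $e$ of the row. The triples of distinct residues with sum zero are
\[
\begin{array}{lll}
\text{II: }\{1,2,4\},\{3,5,6\}; & \text{III: }\{0,1,4\},\{0,2,3\}; & \text{IV-(1), IV-(3): }\{0,1,2\};\\[2pt]
\text{V-(2): }\{0,1,3\}; & \text{V-(3): }\{0,2,6\},\{1,3,4\},
\end{array}
\]
and there are none in the other rows. This gives the fourth column.

\medskip
\noindent\textbf{Smooth members.}
Take a general linear combination $T$ of some invariant monomials. By Bertini's theorem, all these monomials vanish at any singular point $x$ of $(T=0)$.

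For odd $n$, the residues form a union of cycles, so there is a permutation $\sigma$ with $e_{\sigma(k)}\equiv-2e_k$. Take $T=\sum c_kx_k^2x_{\sigma(k)}$. At a singular point all products $x_kx_{\sigma(k)}$ vanish. Then $0=\partial T/\partial x_{\sigma(k)}=c_kx_k^2$ for all $k$, which is impossible.

For V-(3), take the monomials of Fu's example:
\[
T=c_0x_0^3+c_1x_0x_1^2+c_2x_1x_2^2+c_3x_1x_3^2+c_4x_3x_4^2+c_5x_2x_5^2+c_6x_0x_2x_3.
\]
At a singular point $x_0=x_1x_2=x_1x_3=0$. The derivatives with respect to $x_0,\dots,x_3$ then give
\[
c_1x_1^2+c_6x_2x_3=0,\qquad c_2x_2^2+c_3x_3^2=0,\qquad x_5=0,\qquad x_4=0.
\]
Multiplying the first equation by $x_1$ yields $x_1=0$. The first two equations now yield $x_2=x_3=0$, which is impossible. So this cubic is smooth. It is also fixed by $g^2$ and $g^4$, which are conjugate to the matrices of V-(2) and V-(1).

Every family therefore has a smooth member, and smoothness is an open condition. Together with Lemma \ref{lemma:symp}, this proves Theorem \ref{thm:main} except for the last column.

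\begin{rmk}
The argument shows that a matrix in $\SL_6$ of primary order is admissible if and only if all its powers satisfy the inequality of Lemma \ref{lemma:key}. The powers cannot be omitted: the matrix of order $8$ with exponents $(0,0,4,2,7,3)$ satisfies the inequality, but its square does not.
\end{rmk}

\section{Fixed loci}\label{sect:fixed}

Let $X$ be any smooth member of a family other than Family 0, and let $g$ be the matrix of that row. For an eigenvalue $\lambda$, put $Y_\lambda=X\cap\P(V_\lambda)$.
\begin{itemize}
\item If $\lambda^3\ne1$, then $T$ vanishes on $V_\lambda$, so $Y_\lambda=\P(V_\lambda)$.
\item If $\lambda^3=1$, then $T|_{V_\lambda}$ has no non-zero critical point, by \eqref{eq:grad}. For $m(\lambda)=1,2,3,4$, the set $Y_\lambda$ is respectively empty, three points, a smooth plane cubic, a smooth cubic surface.
\end{itemize}
Call two distinct eigenvalues \emph{linked} if they are $\lambda$ and $\lambda^{-2}$ for some $\lambda$. Then $\lambda^3\ne1$, and the pair determines $\lambda$.

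\begin{prop}\label{prop:fixed}
The fixed locus of $\hat f$ is the disjoint union of:
\begin{itemize}
\item[(a)] the variety of lines in $Y_\lambda$, for each eigenvalue $\lambda$;
\item[(b)] the product $Y_\lambda\times Y_\nu$, for each unordered pair of distinct unlinked eigenvalues;
\item[(c)] the zero locus $D_\lambda\subset\P(V_\lambda)\times Y_{\lambda^{-2}}$ of a section of $\sO(2,1)$ transverse to the zero section, for each eigenvalue with $\lambda^3\ne1$.
\end{itemize}
\end{prop}

\begin{proof}
A $g$-stable $2$-dimensional subspace $L\subset V$ either lies in one eigenspace, which gives (a), or is spanned by $v\in V_\lambda$ and $w\in V_\nu$ with $\lambda\ne\nu$. In the second case
\[
T(av+bw)=a^3\,T(v)+a^2b\,\dd T_v(w)+ab^2\,\dd T_w(v)+b^3\,T(w).
\]
If $\lambda,\nu$ are unlinked, the two middle terms vanish by \eqref{eq:grad}, which gives (b). If $\nu=\lambda^{-2}$, the first and third terms vanish, and we obtain the zero locus of $\dd T_v(w)$ on $\P(V_\lambda)\times Y_\nu$.

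It remains to check transversality at a point $L$ of this locus. By Theorem \ref{thm:facts}$(ii)$, the differential $\Hom(L,V/L)\to\Sym^3L^\vee$ of $s_T$ is surjective. It is $g$-equivariant, so it is surjective on invariants. The invariants of the source form the tangent space of $\P(V_\lambda)\times\P(V_\nu)$. Those of the target are spanned by $a^2b$, together with $b^3$ if $\nu^3=1$. Hence the equation $\dd T_v(w)$, together with $T(w)$ if $\nu^3=1$, is a system with independent differentials.
\end{proof}

We can now read off the last column.

\medskip
\noindent\textbf{Families I, II, III, IV-(3), IV-(4), IV-(5), V-(3).}
All $Y_\lambda$ are finite, so (a) is empty, and (c) is empty by transversality. Each eigenvalue outside $\mu_3$ gives one point. An eigenvalue in $\mu_3$ gives three points if it is double and none if it is simple. Counting the pairs of points with distinct unlinked eigenvalues, we find
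\[
\begin{array}{lll}
\text{I: }\binom52-5=5; & \text{II, IV-(4): }\binom62-6=9; & \text{III: }\binom42-4+4\cdot3=14;\\[5pt]
\text{IV-(3): }3\cdot3^2=27; & \text{IV-(5): }\binom32-3+3\cdot3=9; & \text{V-(3): }\binom52-4=6.
\end{array}
\]

\noindent\textbf{Family IV-(1).}
The only non-empty $Y_\lambda$ is the smooth cubic surface $Y_1$, which contains $27$ lines.

\medskip
\noindent\textbf{Family IV-(2).}
The curves $Y_1$ and $Y_\xi$ are smooth plane cubics, and $1,\xi$ are unlinked. The fixed locus is the abelian surface $Y_1\times Y_\xi$.

\medskip
\noindent\textbf{Family V-(1).}
Here $Y_1$ is a smooth cubic surface and $Y_{-1}$ is a line, so (a) gives $27+1$ points. The remaining piece $D_{-1}$ is a smooth anticanonical divisor in the simply connected Fano threefold $\P^1\times Y_1$. By adjunction and the Lefschetz hyperplane theorem, it is a K3 surface.

\medskip
\noindent\textbf{Family V-(2).}
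Here $Y_1$ consists of three points, $Y_{-1}$ is a line, and $Y_i,Y_{-i}$ are points. Part (a) gives the line $Y_{-1}$ itself. In (b), the pairs $\{1,i\}$, $\{1,-i\}$, $\{i,-i\}$ give $3+3+1$ points. In (c), the locus $D_{-1}\subset\P^1\times Y_1$ has $2\cdot3$ points, and $D_i$, $D_{-i}$ have one point each. The total is $1+7+8=16$.

\medskip
The proof of Theorem \ref{thm:main} is complete.

\end{document}
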